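\documentclass[12pt]{article}
\title{A short proof of the finiteness theorem for conical symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\maketitle

\begin{abstract}
Namikawa proved that the conical symplectic varieties of given dimension and given maximal weight fall into finitely many isomorphism classes. We give a proof which uses neither the boundedness of log Fano varieties nor the theory of Poisson deformations.

We first bound the embedding dimension by intersecting the variety with its osculating spaces and applying Kawamata--Viehweg vanishing. We then show that the fibres of a family are isomorphic by parallel transport along a symplectic connection.
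\vspace{0.2cm}

{\em 2020 Mathematics Classification}: 14B05, 14F18, 14J17, 14J42, 53D17
\end{abstract}

\section{Introduction}

Let $R=\oplus_{i\ge 0}R_i$ be a finitely generated normal graded domain with $R_0=\C$, and put $X=\mathrm{Spec}\,R$. The group $\C^*$ acts on $X$, and every orbit has the vertex $0\in X$ in its closure. Let $\omega$ be a holomorphic symplectic form on $X_{reg}$. One calls $(X,\omega)$ a {\em conical symplectic variety} when $\omega$ is an eigenvector for this action and has no poles on a resolution of $X$. The second condition, due to Beauville \cite{Be}, does not depend on the resolution. Isomorphisms are required to respect both the action and the form.

The largest weight in a minimal system of homogeneous generators of $R$ is the {\em maximal weight} of $X$. We give a new proof of the following result of Namikawa \cite{Na3}.
\vspace{0.2cm}

{\bf Theorem}. {\em Let $d$ and $N$ be positive integers. The conical symplectic varieties of dimension $2d$ and maximal weight at most $N$ fall into finitely many isomorphism classes.}
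\vspace{0.2cm}

{\bf Example}. As observed in \cite{Na3}, the surface singularities of type $A$ show that $N$ cannot be omitted. For $k\ge 2$, the surface $xy=z^k$ with weights $(1,k-1,1)$ and $\omega=\dd x\wedge \dd z/x$ is conical symplectic, and no two of these surfaces are isomorphic.
\vspace{0.2cm}

As in \cite{Na3}, we prove boundedness and then rigidity. There, boundedness comes from the contact orbifold $(X-\{0\})/\C^*$ and the theorem of Hacon, McKernan and Xu on log Fano pairs of bounded index (\cite{HMX}, Corollary 1.8), which rests on the minimal model program. Moraga's more general theorem on cone singularities \cite{Mor} also passes through the boundedness of Fano varieties. Here we work directly on $X$, which we intersect with its $m$-th osculating space at a general point. If the dimension of this intersection stays constant over a long range of $m$, then $X$ is birationally fibred by subvarieties of bounded degree (Lemma \ref{fibration}). A vanishing theorem makes two general fibres disjoint in $X$, whereas all of them contain the vertex. So the dimension has to keep growing (Proposition \ref{growth}), and this bounds the number of generators of $R$.

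The plan of playing two fibres of bounded degree against the connectedness principle of Koll\'ar and Shokurov comes from McKernan's preprint \cite{McK}. He obtains the fibration by successive refinements of families of log canonical centres, using adjunction and inversion of adjunction. Osculating spaces replace that construction by linear algebra and B\'ezout's theorem. The device of differentiating with respect to a general point is due to Nadel \cite{Nad} and to Ein, K\"uchle and Lazarsfeld \cite{EKL}. Hwang and Keum \cite{HK} used it to produce fibrations, and the jumps of our dimension are analogous to the successive minima of Ambro and Ito \cite{AI}.

For rigidity, \cite{Na3} uses the universal Poisson deformation \cite{Na1}, Artin approximation, and a uniqueness theorem for homogeneous symplectic forms \cite{Na2}. We need none of these. In a family, the relative symplectic form has a canonical primitive, and this primitive lifts to the total space because the singularities are rational (Lemma \ref{lift}). The differential of the lift defines a connection, whose parallel transport identifies the fibres (Proposition \ref{rigid}). This is the method of Gray \cite{Gr} and Moser \cite{Mos}; the corresponding rigidity for smooth contact Fano manifolds goes back to LeBrun \cite{LeB}.

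Besides textbook algebraic geometry, we use resolution of singularities, Kawamata--Viehweg vanishing, the rationality of symplectic singularities, and Elkik's theorem on deformations of rational singularities.

\section{Osculating spaces}

Put $n=2d$, and let $(X,\omega)$ be as in the Theorem. Minimal homogeneous generators $z_1,\dots,z_e$ of $R$, of weights $a_1,\dots,a_e\le N$, give an embedding $\iota:X\to V:=\C^e$ whose image spans $V$. Let $I\subset\C[x_1,\dots,x_e]$ be the ideal of $X$, and let $l$ be the weight of $\omega$. The Poisson bracket $\{z_i,z_j\}$ extends holomorphically to $X$ by normality. It is homogeneous, so it lies in $R_{a_i+a_j-l}$. In particular $\omega$ is algebraic.

The $n$-form $\sigma:=\wedge^d\omega$ has no zeros on $X_{reg}$ and extends to every resolution $Z\to X$. By normality,
\begin{equation}\label{top}
H^0(Z,K_Z)=H^0(X_{reg},K_{X_{reg}})=R\sigma .
\end{equation}
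The singularities of $X$ are rational (\cite{Be}, Proposition 1.3), so $R$ is Cohen--Macaulay.

We begin with a bound for the equations which does not involve $e$. The positivity of $l$ is known (\cite{Na2}, Lemma 2.2), but we include a proof.

\begin{Lem}\label{equations}
We have $0<l\le 2N$, and $I$ is generated in weights at most $D:=n\cdot N!+N$.
\end{Lem}

{\em Proof}. Some $\{z_i,z_j\}$ is nonzero, so $l\le 2N$. Let $Q$ be the part of $X$ in the closed unit ball of $V$. Its volume for the measure $|\sigma|^2$ is positive, and it is finite because $\sigma$ extends to a resolution. As $t\searrow 0$ the sets $t\cdot Q$ decrease to $\{0\}$, so their volumes $t^{2dl}\,\mathrm{vol}(Q)$ tend to $0$. Hence $l>0$.

Put $M=N!$. Since $R_M$ contains a power of each $z_i$, general polynomials $f_1,\dots,f_n$ of weight $M$ form a system of parameters of $R$. They are then a regular sequence on $R$, and $R$ is a graded free module over $A=\C[f_1,\dots,f_n]$. Duality for the finite map $X\to\mathrm{Spec}\,A$ gives a graded isomorphism
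$$R\sigma\cong \mathrm{Hom}_A(R,\;A\,\dd f_1\wedge\dots\wedge \dd f_n).$$
If a homogeneous $A$-basis of $R$ has an element of weight $k$, the dual basis has an element of weight $nM-k$. All weights in $R\sigma$ are positive, so $k<nM$. Thus every polynomial of weight at least $nM$ lies in $I+J$, where $J=(f_1,\dots,f_n)$.

Let $h\in I$ be homogeneous of weight greater than $D$, and put $\mathfrak m=(x_1,\dots,x_e)$. Write $h=\sum x_ih_i$ with $h_i$ homogeneous. Then $h_i\in I+J$, so $h\in\mathfrak mI+(I\cap J)$. All relations among the $f_i$ in $R$ are Koszul relations, so $I\cap J=JI$. Therefore $h\in\mathfrak mI$. Q.E.D.
\vspace{0.2cm}

For $p\in X_{reg}$, the {\em osculating space} $V^m_p\subset V$ is the span of the derivatives $\partial^\alpha\iota(p)$, $0\le|\alpha|\le m$, taken in local coordinates on $X$. Its dimension is at most $s(m):=\binom{n+m}{n}$. A linear form vanishes on $V^m_p$ exactly when its restriction to $X$ has order greater than $m$ at $p$. If $\lambda$ is a linear form, then $t\mapsto\lambda(t\cdot p)$ is a polynomial of degree at most $N$, so it is zero if it has order greater than $N$ at $t=1$. This shows that
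\begin{equation}\label{orbit}
\C^*\cdot p\subset V^N_p .
\end{equation}

Put $X^m_p:=X\cap V^m_p$. By semicontinuity, the local dimension $\dim_pX^m_p$ is constant for general $p$. We denote this value by $r(m)$. It is a nondecreasing function of $m$. We regard closed subvarieties of $V$ as points of the Hilbert scheme of $\mathbf P^e$ by taking closures.

\begin{Lem}\label{fibration}
Assume that $m\ge N$, $k\ge 2m$ and $r(m)=r(k)$. Then there are a dense open subset $U\subset X_{reg}$ and a morphism $\pi:U\to\mathrm{Hilb}(\mathbf P^e)$, $p\mapsto[F_p]$, such that, for all $p\in U$,

(i) $F_p$ is an irreducible component of both $X^m_p$ and $X^k_p$, and it contains $p$ and $0$;

(ii) if $q\in F_p\cap U$, then $V^{k-m}_q\subset V^k_p$ and $F_q=F_p$.
\end{Lem}

{\em Proof}. Put $r=r(m)$. Choose $U$ so that the spaces $V^m_p$ and $V^k_p$ form vector bundles over $U$, and so that $\dim_pX^m_p=\dim_pX^k_p=r$ for $p\in U$. By the definition of $r(m)$, the closed set $\{(p,q)\in U\times X;\ q\in V^m_p\}$ has an irreducible component $W$ of dimension $n+r$ which contains the diagonal. Let $F_p\subset X^m_p$ be the fibre of $W$ over $p$.

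After shrinking $U$, the $F_p$ are reduced of pure dimension $r$ and their closures form a flat family. This defines $\pi$. We may also assume that every irreducible component of $F_p$ contains $p$. Indeed, the Galois group permutes the geometric components of the generic fibre transitively, and it fixes the rational point given by the diagonal.

The second projection $W\to X$ is dominant, since $W$ contains the diagonal. So it has a local holomorphic section $y\mapsto(\gamma(y),y)$ through a general point $(p,q)$ of $W$. As $y\in V^m_{\gamma(y)}$, there are holomorphic functions $u_\alpha$ near $q$ with
$$\iota(y)=\sum_{|\alpha|\le m}u_\alpha(y)\,(\partial^\alpha\iota)(\gamma(y)).$$
Differentiating up to $k-m$ times at $y=q$, we get $V^{k-m}_q\subset V^k_p$. This is a closed condition on $U\times U$, so it holds on all of $W\cap(U\times U)$.

Now fix $p\in U$ and an irreducible component $F$ of $F_p$. It contains $p$ and has dimension $r$, so it is a component of both $X^m_p$ and $X^k_p$. Let $q\in F\cap U$ lie on no other component of $X^k_p$. Since $m\le k-m$, we have $X^m_q\subset X^k_p$. Hence $F$ contains every irreducible subset of $X^m_q$ passing through $q$. By (\ref{orbit}) this applies to $\C^*\cdot q$, and so $0\in F$. It also applies to every component of $F_q$, and so $F_q=F$. Thus $\pi$ takes the value $[F]$ on a dense subset of $F\cap U$, hence on all of $F\cap U$. In particular $F_p=F$. Q.E.D.
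\vspace{0.2cm}

A {\em simultaneous resolution} of a family of varieties $\Gamma\to B$ is a projective morphism $Y\to\Gamma$ such that $Y$ is smooth over $B$ and each $Y_b\to\Gamma_b$ is a resolution. By generic smoothness, a projective resolution of $\Gamma$ is simultaneous over a dense open subset of $B$.

\begin{Lem}\label{uniform}
For positive integers $s$ and $\delta$, there is a positive integer $\mu=\mu(s,\delta)$ with the following property. Let $V$ be any finite dimensional vector space and $B$ a variety. Let $\Gamma\subset V\times B$ be a family of irreducible closed subvarieties of degree at most $\delta$, each spanning a subspace of dimension at most $s$. After shrinking $B$, there is a simultaneous resolution $Y\to\Gamma$ such that a linear form which is not identically zero on $\Gamma_b$ has order at most $\mu$ at every point of $Y_b$.
\end{Lem}

{\em Proof}. Shrink $B$ and trivialize the bundle of linear spans. This reduces us to the case $V=\C^s$. The irreducible subvarieties of $\C^s$ of degree at most $\delta$ are parametrized by a subscheme of finite type of $\mathrm{Hilb}(\mathbf P^s)$. By Noetherian induction, we divide it into finitely many locally closed subvarieties $H$ over which the universal family has a simultaneous resolution $Y_H$.

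For each $H$, consider the pairs $(y,\lambda)\in Y_H\times(\C^s)^\vee$ such that $\lambda$, restricted to the fibre through $y$, has order greater than $j$ at $y$. These closed sets decrease with $j$, so they are constant for $j\ge\mu$, say. A linear form of order greater than $\mu$ at $y$ then has infinite order, and it vanishes on the whole fibre. Choose one $\mu$ for all $H$. A dense open subset of $B$ maps to some $H$, and we pull back $Y_H$. Q.E.D.
\vspace{0.2cm}

We need two standard properties of multiplier ideals. The first is the relative Kawamata--Viehweg vanishing theorem, applied to a log resolution of the ideal.
\vspace{0.2cm}

{\bf Theorem} (\cite{Laz}, 9.1.22 for (a); 9.3.2 and 9.5.13 for (b)). {\em Let $Z\to X$ be a projective resolution of an affine variety of dimension $n$. Let $\fa\subset\mathcal O_Z$ be a nonzero ideal generated by global sections, let $c>0$ be rational, and let $\mathcal J=\mathcal J(\fa^c)$ be the multiplier ideal.

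(a) We have $H^1(Z,K_Z\otimes\mathcal J)=0$.

(b) The zero set of $\mathcal J$ contains a point $z$ if $c\cdot\mathrm{ord}_z\fa\ge n$, and it does not contain $z$ if $c\cdot\mathrm{ord}_z\fa<1$.}
\vspace{0.2cm}

For $m\ge N$ put
$$\mu_m:=\mu(s(m),D^{s(m)}),\qquad \phi(m):=2m+n(2\mu_m+1).$$
The function $\phi$ depends only on $d$ and $N$.

\begin{Prop}\label{growth}
If $m\ge N$ and $r(m)<n$, then $r(m)<r(\phi(m))$.
\end{Prop}

{\em Proof}. Put $k=\phi(m)$ and $\mu=\mu_m$. Suppose that $r(m)=r(k)$, and take $U$ and $\pi$ from Lemma \ref{fibration}. By Lemma \ref{equations}, $X^m_p$ is cut out in $V^m_p$ by polynomials of degree at most $D$. By B\'ezout's theorem, its component $F_p$ has degree at most $D^{s(m)}$.

Let $B\subset\pi(U)$ be a smooth dense open subset of the closure of $\pi(U)$, and let $\Gamma\subset X\times B$ be the universal family. Shrink $B$, take $Y\to\Gamma$ from Lemma \ref{uniform}, and replace $U$ by $\pi^{-1}(B)$. By Lemma \ref{fibration} (ii), a point $p\in U$ lies on $\Gamma_b$ only for $b=\pi(p)$. Hence $Y\to X$ is birational and $\dim B=n-r(m)>0$. Compactify $Y$ over $X$ and resolve the singularities outside $Y$. We get a projective resolution $g:Z\to X$ which contains $Y$ as an open subset. Each $Y_b$ is proper over $X$, so it is closed in $Z$.

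For $p\in U$, let $\fa_p\subset\mathcal O_Z$ be the ideal generated by the linear forms which vanish on $V^k_p$. Let $C_p$ be the closed set $\{b\in B;\ \Gamma_b\subset V^k_p\}$. We make three observations.
\vspace{0.1cm}

(A) {\em $\fa_p$ has order greater than $k-m$ at every point of $Y_{\pi(p)}$.} At the points over $F_p\cap U$ this follows from Lemma \ref{fibration} (ii). At the other points it follows by semicontinuity.
\vspace{0.1cm}

(B) {\em If $b\notin C_p$, then $\fa_p$ has order at most $\mu$ at every point of $Y_b$.} Indeed, one of the linear forms generating $\fa_p$ is nonzero on $\Gamma_b$. Its order on $Z$ is at most the order of its restriction to $Y_b$, which is bounded by Lemma \ref{uniform}.
\vspace{0.1cm}

(C) {\em $\pi(p)$ is an isolated point of $C_p$.} Let $C$ be an irreducible component of $C_p$ through $\pi(p)$. The union of the $\Gamma_b$, $b\in C$, is an irreducible subset of $X^k_p$ which contains the component $F_p$. So it equals $F_p$, and $\Gamma_b=F_p$ for all $b\in C$. Since $B$ lies in the Hilbert scheme, $C$ is a point.
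\vspace{0.1cm}

By (C), no $C_q$ is the whole of $B$. We can therefore choose $p,q\in U$, in the open set over which $g$ is an isomorphism, with $\pi(p)\notin C_q$. In particular $\pi(p)\ne\pi(q)$. Put $c=1/(2\mu+1)$, and let $\Lambda\subset Z$ be the subscheme defined by $\mathcal J((\fa_p\fa_q)^c)$. By (A) and (b), $\Lambda$ contains $Y_{\pi(p)}$ and $Y_{\pi(q)}$. By (B) and (b), it does not meet $Y_b$ for $b\notin C_p\cup C_q$. Since $\pi(p)$ is isolated in $C_p\cup C_q$, the set $Y_{\pi(p)}$ is open and closed in $\Lambda$.

Consider the section of $K_Z|_\Lambda$ which is $0$ on the part supported on $Y_{\pi(p)}$ and is $\sigma$ on the rest. By (a) and (\ref{top}), it is the restriction of $h\sigma$ for some $h\in R$. The form $\sigma$ is nonzero at the points $g^{-1}(p)\in Y_{\pi(p)}$ and $g^{-1}(q)\in Y_{\pi(q)}$, and these two fibres are irreducible. Hence $h=0$ on $F_p$ and $h=1$ on $F_q$. This is impossible, because both $F_p$ and $F_q$ contain $0$. Q.E.D.

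\begin{Cor}\label{generators}
The number $e$ is bounded in terms of $d$ and $N$.
\end{Cor}

{\em Proof}. Put $m_0=N$ and $m_{i+1}=\phi(m_i)$. Proposition \ref{growth} gives $r(m_n)=n$, so $X\subset V^{m_n}_p$ for general $p$. Since $X$ spans $V$, we get $e\le s(m_n)$. Q.E.D.
\vspace{0.2cm}

It remains to arrange our varieties in families. Let $T$ be a smooth connected affine variety. Let $\mathcal R=\oplus_{i\ge0}\mathcal R_i$ be a flat, finitely generated graded algebra over $\mathcal R_0=\mathcal O(T)$. Put $\mathcal X=\mathrm{Spec}\,\mathcal R$, and let $\mathcal X^\circ$ be the locus where $\mathcal X\to T$ is smooth. Let $\omega$ be a relative symplectic form of weight $l>0$ on $\mathcal X^\circ$. We call $(\mathcal X/T,\omega)$ a {\em good family} if

(i) the fibres are normal varieties and $\mathcal X$ has rational singularities, and

(ii) there is a $\C^*$-equivariant simultaneous resolution $\mathcal Z\to\mathcal X$, isomorphic over $\mathcal X^\circ$, to which $\omega$ extends as a relative $2$-form.
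\vspace{0.2cm}

To obtain (i) we use the following result.
\vspace{0.2cm}

{\bf Theorem} (Elkik \cite{E}; see also \cite{KM}, Theorem 5.42). {\em Let $\mathcal X\to T$ be a flat morphism of complex varieties with $T$ smooth. If the fibre through $x\in\mathcal X$ has a rational singularity at $x$, then so does $\mathcal X$.}

\begin{Prop}\label{families}
There are finitely many good families such that every conical symplectic variety of dimension $2d$ and maximal weight at most $N$ is isomorphic to a fibre of one of them.
\end{Prop}

{\em Proof}. By Lemma \ref{equations} and Corollary \ref{generators}, we may fix $e$, $a_1,\dots,a_e$ and $l$. Let $P_k$ be the space of polynomials of weight $k$. Let $H$ be the finite dimensional vector space whose points consist of a list of $\dim P_k$ elements of $P_k$ for each $1\le k\le D$, and an element $\beta_{ij}\in P_{a_i+a_j-l}$ for each $i<j$. For $t\in H$, the lists define a subscheme $\mathcal X_t\subset V$, and the $\beta_{ij}$ define a bivector $\beta_t=\sum\beta_{ij}\,\partial_i\wedge\partial_j$. Let $S\subset H$ be the set of those $t$ for which $\mathcal X_t$ is a conical symplectic variety of dimension $n$ with Poisson bivector $\beta_t$. By Lemma \ref{equations}, every variety with our numerical data occurs for some $t\in S$.

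We cover $S$ by the bases of finitely many good families. By Noetherian induction, it suffices to take an irreducible closed subset $T\subset H$ in which $S\cap T$ is dense, and to show that $\mathcal X\to T$ becomes good after shrinking $T$. Note that a constructible subset of $T$ which misses $S$ is not dense, so it can be removed by shrinking.

We may thus assume that $T$ is smooth and affine, that $\mathcal X$ is flat over $T$, and that the fibres are normal varieties. Then $\mathcal X$ is a normal variety. By Elkik's theorem, its non-rational locus misses the fibres over $S$. So does the constructible subset of $\mathcal X^\circ$ where $\beta$ fails to be tangent to the fibres, or to be nondegenerate on them, or to have a closed inverse. We remove the images of these sets and put $\omega=\beta^{-1}$.

Take an equivariant projective resolution $\mathcal Z\to\mathcal X$ which is isomorphic over $\mathcal X_{reg}$, and shrink $T$ so that it is simultaneous. Suppose that $\omega$ has a pole of order $j>0$ along a prime divisor $E\subset\mathcal Z$. Near the points of a dense open subset $E'\subset E$ we have $\omega=u^{-j}\eta$, where $u$ is a local equation of $E$ and $\eta$ is a relative $2$-form without zeros. Then $\omega_t$ has a pole at each point of $E'\cap\mathcal Z_t$, so the image of $E'$ misses $S$. Hence $E$ does not dominate $T$, and a last shrinking removes all the poles. Q.E.D.

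\section{Rigidity of good families}

Let $(\mathcal X/T,\omega)$ be a good family, and let $f:\mathcal Z\to T$ be the projection from its simultaneous resolution.

\begin{Lem}\label{lift}
There is a closed $2$-form $\tilde\omega$ of weight $l$ on $\mathcal Z$ which induces $\omega$ on the fibres.
\end{Lem}

{\em Proof}. The vector field $\zeta$ generating the $\C^*$-action on $\mathcal Z$ is tangent to the fibres. So $\theta:=l^{-1}i(\zeta)\omega$ is a relative $1$-form of weight $l$, and Cartan's formula gives $\dd\theta=\omega$ on each fibre. Consider the exact sequence
$$0\to f^*\Omega^1_T\to\Omega^1_{\mathcal Z}\to\Omega^1_{\mathcal Z/T}\to0.$$
Since $\mathcal X$ is affine with rational singularities, $H^1(\mathcal Z,\mathcal O_{\mathcal Z})=0$. Since $\Omega^1_T$ is a direct summand of a free module, $H^1(\mathcal Z,f^*\Omega^1_T)=0$ as well. Hence $\theta$ lifts to a $1$-form on $\mathcal Z$. Let $\tilde\theta$ be the component of weight $l$ of a lift, and put $\tilde\omega=\dd\tilde\theta$. Q.E.D.

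\begin{Prop}\label{rigid}
Any two fibres of a good family are isomorphic conical symplectic varieties.
\end{Prop}

{\em Proof}. Let $v$ be a vector field on $T$. As $\omega$ is nondegenerate on the fibres of $\mathcal X^\circ$, there is a unique lift $\nabla_v$ of $v$ to $\mathcal X^\circ$ such that the $1$-form $i(\nabla_v)\tilde\omega$ restricts to zero on every fibre. By uniqueness, $\nabla_v$ is $\C^*$-invariant and depends $\mathcal O(T)$-linearly on $v$. The Lie derivative
$$L_{\nabla_v}\tilde\omega=\dd\,(i(\nabla_v)\tilde\omega)$$
also restricts to zero on every fibre. So the local flow of $\nabla_v$, which sends fibres to fibres, preserves $\omega$ and the fibrewise Poisson bracket.

The complement of $\mathcal X^\circ$ in the normal variety $\mathcal X$ has codimension at least $2$, so $\mathcal O(\mathcal X^\circ)=\mathcal R$. Thus $\nabla_v$ acts on $\mathcal R$, preserves the grading, and is a derivation of both the product and the bracket. By flatness each $\mathcal R_i$ is a vector bundle of finite rank on $T$. We have therefore defined connections on these bundles for which the product $\mathcal R_i\otimes\mathcal R_j\to\mathcal R_{i+j}$ and the bracket $\mathcal R_i\otimes\mathcal R_j\to\mathcal R_{i+j-l}$ are parallel.

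Join two points $t,t'\in T$ by a smooth path. Parallel transport along it is an isomorphism $\mathcal O(\mathcal X_t)\to\mathcal O(\mathcal X_{t'})$ of graded Poisson algebras. This is the same thing as a $\C^*$-equivariant isomorphism of the fibres which preserves the symplectic forms. Q.E.D.
\vspace{0.2cm}

Propositions \ref{families} and \ref{rigid} together give the result.

\begin{Thm}
Let $d$ and $N$ be positive integers. The conical symplectic varieties of dimension $2d$ and maximal weight at most $N$ fall into finitely many isomorphism classes.
\end{Thm}

\begin{thebibliography}{H-M-X}

\bibitem[A-I]{AI} Ambro, F., Ito, A.: Successive minima of line bundles, arXiv:1901.09341.

\bibitem[Be]{Be} Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541--549.

\bibitem[E]{E} Elkik, R.: Singularit\'es rationnelles et d\'eformations, Invent. Math. {\bf 47} (1978), 139--147.

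\bibitem[E-K-L]{EKL} Ein, L., K\"uchle, O., Lazarsfeld, R.: Local positivity of ample line bundles, J. Differential Geom. {\bf 42} (1995), 193--219.

\bibitem[Gr]{Gr} Gray, J. W.: Some global properties of contact structures, Ann. of Math. {\bf 69} (1959), 421--450.

\bibitem[H-K]{HK} Hwang, J.-M., Keum, J.: Seshadri-exceptional foliations, Math. Ann. {\bf 325} (2003), 287--297.

\bibitem[H-M-X]{HMX} Hacon, C., McKernan, J., Xu, C.: ACC for log canonical thresholds, Ann. of Math. {\bf 180} (2014), 523--571.

\bibitem[K-M]{KM} Koll\'ar, J., Mori, S.: Birational geometry of algebraic varieties, Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem[Laz]{Laz} Lazarsfeld, R.: Positivity in algebraic geometry II, Springer, 2004.

\bibitem[LeB]{LeB} LeBrun, C.: A rigidity theorem for quaternionic-K\"ahler manifolds, Proc. Amer. Math. Soc. {\bf 103} (1988), 1205--1208.

\bibitem[McK]{McK} McKernan, J.: Boundedness of log terminal Fano pairs of bounded index, arXiv:math/0205214.

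\bibitem[Mor]{Mor} Moraga, J.: A boundedness theorem for cone singularities, arXiv:1812.04670.

\bibitem[Mos]{Mos} Moser, J.: On the volume elements on a manifold, Trans. Amer. Math. Soc. {\bf 120} (1965), 286--294.

\bibitem[Nad]{Nad} Nadel, A.: The boundedness of degree of Fano varieties with Picard number one, J. Amer. Math. Soc. {\bf 4} (1991), 681--692.

\bibitem[Na 1]{Na1} Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), 51--85.

\bibitem[Na 2]{Na2} Namikawa, Y.: Equivalence of symplectic singularities, Kyoto J. Math. {\bf 53} (2013), 483--514.

\bibitem[Na 3]{Na3} Namikawa, Y.: A finiteness theorem on symplectic singularities, Compos. Math. {\bf 152} (2016), 1225--1236; arXiv:1411.5585.

\end{thebibliography}

\end{document}
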